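\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\lk}{{\mathrm{LK}}}
\newcommand{\lkp}{{\mathrm{LK}^{+}}}
\newcommand{\lkpp}{{\mathrm{LK}^{++}}}
\newcommand{\lkqs}{{\mathrm{LK}_{\mathtt{shift}}}}
\newcommand{\lkc}{{\mathrm{LK}^{\mathrm{core}}}}
\newcommand{\pre}[2]{\langle #1 \Rightarrow #2 \rangle}

\begin{document}
\title{Unsound Inferences Make Proofs Doubly Exponentially Shorter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed-up of the locally unsound sequent calculi $\lkp$ and $\lkpp$ of Aguilera and Baaz over $\lk$. For cut-free proofs it is doubly exponential; in particular, the published claim that it is non-elementary is false. The speed-up of $\lkpp$ over $\lkp$ is doubly exponential too. In both cases we find the exact number of times an inference may have to be duplicated. A non-elementary speed-up, even over $\lkpp$, does hold once the conditions on characteristic variables are relaxed further.
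\end{abstract}

\maketitle

\section{Introduction}
Suppose we wish to show that every nonempty library has a book that is overdue if any book is. We might reason as follows:
\begin{enumerate}
\item If \emph{Ulysses} is overdue, then \emph{Ulysses} is overdue.
\item So if some book is overdue, then \emph{Ulysses} is overdue.
\item So there is a book that is overdue if some book is.
\end{enumerate}
Writing $E$ for $\exists x\,(\exists y\,P(y)\to P(x))$, this is the derivation
\begin{equation}\label{eqIntro}
\infer{\vdash E}{\infer{\vdash \exists y\,P(y)\to P(a)}{\infer{\exists y\,P(y)\vdash P(a)}{P(a)\vdash P(a)}}}
\end{equation}
The second step is unsound, but it is easily repaired. Under the hypothesis that some book is overdue, we may name such a book and run the whole argument again with it in the place of \emph{Ulysses}. In the second run the offending step is not needed. The result is a cut-free proof in Gentzen's calculus $\lk$, in which double lines stand for structural inferences:
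\begin{equation}\label{eqRepair}
\infer={\vdash E}{\infer{\vdash E,\,E}{\infer{\vdash E,\ \exists y\,P(y)\to P(a)}{\infer={\exists y\,P(y)\vdash E,\,P(a)}{\infer{\exists y\,P(y)\vdash E}{\infer{P(a)\vdash E}{\infer{P(a)\vdash \exists y\,P(y)\to P(a)}{\infer={P(a),\,\exists y\,P(y)\vdash P(a)}{P(a)\vdash P(a)}}}}}}}}
\end{equation}

Aguilera and Baaz \cite{AB} introduced two calculi, $\lkp$ and $\lkpp$, in which derivations like \eqref{eqIntro} count as proofs. Their main theorem \cite[Theorem 2.6]{AB} asserts that cut-free $\lkp$-proofs can be non-elementarily shorter than cut-free $\lk$-proofs.\footnote{Statements of \cite{AB} are numbered as in the arXiv version.} The assertion is repeated in \cite{BLeps}, it underlies the speed-up stated for Andrews Skolemization in \cite{BLandrews}, and the simulation on which it rests reappears in the recent survey \cite{BG}. Aguilera and Baaz also ask how much faster $\lkp$ really is, whether $\lkpp$ is faster still, and how the two compare with a calculus $\lkqs$ of quantifier shifts.

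We show that the assertion is false, and we answer these questions. The repair \eqref{eqRepair} can be carried out in every $\lkpp$-proof, one variable at a time, and each variable essentially squares the length. A cut-free $\lkpp$-proof with $s$ strong quantifier inferences thereby becomes a cut-free $\lk$-proof in which no logical inference has been copied more than $\sigma_s$ times, where
\[
\sigma_0=1,\qquad \sigma_{s+1}=\sigma_s(\sigma_s+1).
\]
These numbers, $1,2,6,42,1806,\dots$, are one less than the terms of Sylvester's sequence. The factor $\sigma_s$ is optimal for every $s$, already for $\lkp$. We also find the optimal factor for passing from $\lkpp$ to $\lkp$, which can be doubly exponential even if just one characteristic variable is used twice. The results are stated in Section \ref{SectQI} and proved in Section \ref{SectSpeedup}. Section \ref{SectProperties} draws consequences and locates the error in \cite{AB}. In Section \ref{SectCore} we recover a non-elementary speed-up for a more liberal calculus.

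The repair step itself is not new. Bonichon and Hermant \cite{BH} graft copies of a proof in this way in order to translate tableaux into cut-free sequent proofs, although they regard a non-elementary blow-up as unavoidable. Baaz and Loli\'c \cite{BLeff} show that cut-free $\lkpp$-proofs have an elementary translation into $\lkp$, and the proof given in \cite[\S3]{BG} uses the same kind of step. Our contributions are the elementary bound for translation all the way into $\lk$, the exact counts, and the lower bounds, which hold for all cut-free proofs and not merely for those produced by a given procedure.

\section{Quantifier Inferences and Profiles}\label{SectQI}
We use the calculus of \cite{AB}. A sequent $\Gamma\vdash\Delta$ is a pair of finite sequences of formulae. The axioms are $\bot\vdash$ and $A\vdash A$ for atomic $A$. The \emph{structural} rules are weakening, contraction, exchange and cut. The \emph{logical} rules are Gentzen's rules for $\wedge,\vee,\to$, with shared contexts, together with
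\[
\infer{\Gamma,\forall x\,A(x)\vdash\Delta}{\Gamma,A(t)\vdash\Delta}\quad
\infer{\Gamma\vdash\Delta,\exists x\,A(x)}{\Gamma\vdash\Delta,A(t)}\quad
\infer{\Gamma,\exists x\,A(x)\vdash\Delta}{\Gamma,A(a)\vdash\Delta}\quad
\infer{\Gamma\vdash\Delta,\forall x\,A(x)}{\Gamma\vdash\Delta,A(a)}
\]
The first two quantifier rules are \emph{weak}. The last two are \emph{strong}, and the free variable $a$ is their \emph{characteristic variable}. The formula introduced by a logical inference is its \emph{critical} formula, and the formulae from which it is obtained are \emph{auxiliary}. Free and bound variables are different symbols, and we disregard the names of bound variables.

A \emph{derivation} is a finite tree of inferences with axioms at its leaves, with no restriction on characteristic variables. Its \emph{length} is the number of its inferences. It is an \emph{$\lk$-proof} if no characteristic variable occurs in the conclusion of its own inference. By renaming variables, an $\lk$-proof can be made \emph{regular}: each characteristic variable then belongs to a single inference and occurs only above it.

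\begin{defi}[\cite{AB}]
A derivation is an \emph{$\lkpp$-proof} if it satisfies:
\begin{itemize}
\item (substitutability) no characteristic variable occurs in the end-sequent;
\item (side-variable condition) the relation `$b$ occurs in the critical formula of a strong inference with characteristic variable $a$' is acyclic;
\item (very weak regularity) strong inferences with the same characteristic variable have the same critical formula.
\end{itemize}
It is an \emph{$\lkp$-proof} if, moreover, distinct strong inferences have distinct characteristic variables (weak regularity).
\end{defi}

Every regular $\lk$-proof is an $\lkp$-proof. The side-variable condition allows us to list the characteristic variables of an $\lkpp$-proof as $a_1,\dots,a_k$ so that the critical formula belonging to $a_i$ contains none of $a_i,\dots,a_k$.

\begin{defi}[Profile]
Given such a list, let $m_i\geq1$ be the number of strong inferences with characteristic variable $a_i$. We call $\vec m=(m_1,\dots,m_k)$ a \emph{profile} of the proof. The functions $\alpha$ and $\beta$ take the value $1$ on the empty profile, and
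\[
\alpha(m,\vec m)=\alpha(\vec m)\,\big(1+m\,\alpha(\vec m)\big),\qquad
\beta(m,\vec m)=m\,\beta(\vec m)^2 .
\]
\end{defi}

Our main results say that $\alpha$ and $\beta$ are exactly the costs of passing to $\lk$ and to $\lkp$. A \emph{copy} of a logical inference is an application of the same rule to the same auxiliary and critical formulae, possibly in another context.

\begin{theorem}\label{ThmUpper}
Let $\pi$ be a cut-free $\lkpp$-proof of $S$ with length $n\geq1$ and profile $\vec m$.
\begin{enumerate}
\item $S$ has a cut-free $\lk$-proof of length $O(n^3\alpha(\vec m))$ whose logical inferences consist of at most $\alpha(\vec m)$ copies of each logical inference of $\pi$. All its formulae occur in $\pi$.
\item $S$ has a cut-free $\lkp$-proof of length $O(n^3\beta(\vec m))$ whose logical inferences consist, up to renaming of variables, of at most $\beta(\vec m)$ copies of each logical inference of $\pi$.
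\end{enumerate}
\end{theorem}

For a nonempty profile $\vec m=(m_1,\dots,m_k)$, take predicate symbols $P_i$ of arity $i$ and put
\[
D_i\ =\ \exists y\,P_i(x_1,\dots,x_{i-1},y)\to P_i(x_1,\dots,x_i).
\]
Let $M_{\vec m}$ be a conjunction in which each $D_i$ appears $m_i$ times, and let
\[
E_{\vec m}=\exists x_1\cdots\exists x_k\,M_{\vec m}.
\]

\begin{theorem}\label{ThmLower}
Let $s=m_1+\dots+m_k$. The sequent $\vdash E_{\vec m}$ has a cut-free $\lkpp$-proof of profile $\vec m$ and length $3s+k-1$ in which $\exists x_k$ is introduced once. It is introduced at least $\alpha(\vec m)$ times in every cut-free $\lk$-proof, and at least $\beta(\vec m)$ times in every cut-free $\lkp$-proof.
\end{theorem}

For calculi $L$ and $L'$, let $\mathrm{sp}_{L,L'}(n)$ be the least $N$ such that every sequent with a cut-free $L$-proof of length at most $n$ has a cut-free $L'$-proof of length at most $N$.

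\begin{cor}\label{CorMain}
If $(L,L')$ is $(\lkp,\lk)$, $(\lkpp,\lk)$ or $(\lkpp,\lkp)$, then for all sufficiently large $n$,
\[
2^{2^{n/4-3}}\ \leq\ \mathrm{sp}_{L,L'}(n)\ \leq\ 2^{2^{n}}.
\]
In particular, Theorem 2.6 and Corollary 2.7 of \cite{AB} are false.
\end{cor}

\begin{proof}
Let $g(x)=x(1+x)$. Induction on $m$ gives $x(1+mx)\leq g^m(x)$ for $x\geq1$. Hence
\[
\beta(\vec m)\leq\alpha(\vec m)\leq g^s(1)=\sigma_s,\qquad\text{where }s=m_1+\dots+m_k.
\]
From $\sigma_s^2\leq\sigma_{s+1}$ and $\sigma_{s+1}+1\leq(\sigma_s+1)^2$ we get $2^{2^{s-1}}\leq\sigma_s<3^{2^{s-1}}$ for $s\geq1$. Since $s\leq n$, the upper bound follows from Theorem \ref{ThmUpper}.

For the lower bound, apply Theorem \ref{ThmLower} to two profiles with $k=\lfloor(n-2)/4\rfloor$ entries. For $(1,\dots,1)$ the short proof is an $\lkp$-proof of length $4k-1$, and $\alpha(1,\dots,1)=\sigma_k\geq2^{2^{k-1}}$. For $(1,\dots,1,2)$ it has length $4k+2$, and $\beta(1,\dots,1,2)=2^{2^{k-1}}$.
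\end{proof}

The sequents in Theorem \ref{ThmUpper}(1) will have $O(n)$ formulae each, all taken from $\pi$. So the upper bound is still doubly exponential if proofs are measured by their number of symbols, as in \cite{BG}.

\section{Doubly Exponential Speed-Up}\label{SectSpeedup}

\subsection{The upper bounds}
In this subsection we regard a sequent as a set of formulae, each marked with the side on which it stands, and write $X+A$ for $X\cup\{A\}$. A \emph{reduced derivation} is a tree built from axioms, logical inferences, and \emph{structural steps}, which lead from a sequent to any superset. Forgetting order and multiplicity turns a cut-free derivation into a reduced one.

Conversely, suppose a reduced derivation has $\ell$ logical inferences and at most $w$ formulae in each sequent. Merge consecutive structural steps. Each premise, and the end-sequent, can then be put in the required form by $O(w^2)$ weakenings, contractions and exchanges. This yields a cut-free derivation of length $O((\ell+1)w^2)$, and it does not change the set of formulae in the conclusion of any logical inference.

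To \emph{add} a set $T$ to a reduced derivation is to replace each sequent $X$ by $X\cup T$, and to derive the new leaves from the old axioms by structural steps.

\begin{proof}[Proof of Theorem \ref{ThmUpper}]
Let $a_1,\dots,a_k$ be the list that gives the profile. All strong inferences of $\pi$ with characteristic variable $a_i$ have the same critical formula $C_i$, and hence the same auxiliary formula $H_i$. Call an inference from $H_i$ to $C_i$ with characteristic variable $a_i$ an \emph{$i$-inference}. By substitutability and the choice of the list,
\begin{equation}\label{eqOrder}
\text{$a_i$ occurs neither in $S$, nor in $C_j$ for $j\leq i$, nor in $H_j$ for $j<i$.}
\end{equation}

Let $\rho$ be a reduced derivation of $S$. We define a reduced derivation $\gamma_j(\rho)$, the \emph{graft}, as follows. Add $H_j$ to $\rho$. Each $j$-inference now leads from a sequent $X+H_j$ to $X+C_j+H_j$, so we may replace it by a structural step. This gives a derivation of $S+H_j$ without $j$-inferences, which we finish with one $j$-inference:
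\[
\infer{S+C_j}{\infer*{S+H_j}{}}
\]
By \eqref{eqOrder}, $a_j$ does not occur in $S+C_j$. Thus the only $j$-inference of $\gamma_j(\rho)$ is permitted in $\lk$.

Next add $S$ to $\rho$, which leaves its end-sequent unchanged. The conclusion of every $j$-inference now includes $S+C_j$. To \emph{graft at} such an inference is to delete it, together with everything above it, and to derive its conclusion from $\gamma_j(\rho)$ by a structural step. We count the last inference of the graft as taking the place of the deleted one.

\medskip\noindent\textsc{Part (1).}
Put $\alpha_j=\alpha(m_{j+1},\dots,m_k)$. We construct reduced derivations $\rho_k,\dots,\rho_0$ of $S$, using only formulae of $\pi$, such that:
\begin{enumerate}
\item[(a)] the logical inferences of $\rho_j$ consist of at most $\alpha_j$ copies of each logical inference of $\pi$;
\item[(b)] for $i>j$, the variable $a_i$ does not occur in the conclusion of any $i$-inference of $\rho_j$;
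\item[(c)] each sequent of $\rho_j$ has at most $n+2+(k-j)$ formulae outside $S$.
\end{enumerate}
A sequent of $\pi$ has at most $n+2$ formulae, so we can take $\rho_k=\pi$. Given $\rho_j$, obtain $\rho_{j-1}$ by adding $S$ and grafting $\gamma_j(\rho_j)$ at every $j$-inference that has no other $j$-inference below it.

There are at most $m_j\alpha_j$ grafts. What remains of $\rho_j$, with the last inferences of the grafts, contains at most $\alpha_j$ copies of each inference of $\pi$. So does the rest of each graft. The total is at most $\alpha_j(1+m_j\alpha_j)=\alpha_{j-1}$, which gives (a).

The only formulae added to existing sequents are $H_j$ and those of $S$. This gives (c). By \eqref{eqOrder} these formulae contain no $a_i$ with $i>j$, so (b) is preserved for such $i$. It holds for $i=j$ because the only $j$-inferences of $\rho_{j-1}$ are the last inferences of the grafts.

By (b), all strong inferences of $\rho_0$ are permitted in $\lk$. It has at most $n\alpha(\vec m)$ logical inferences and $O(n)$ formulae in each sequent. Restoring the structural inferences gives the required proof.

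\medskip\noindent\textsc{Part (2).}
Put $\beta_j=\beta(m_{j+1},\dots,m_k)$. We now construct $\rho_j$ satisfying (c), and (a) with $\beta_j$ in place of $\alpha_j$ and up to renaming. Instead of (b), we maintain a linearly ordered set $V_j$ of variables such that:
\begin{itemize}
\item $V_j$ consists of $a_1,\dots,a_k$ and variables foreign to $\pi$, begins with $a_1,\dots,a_j$, and contains all characteristic variables of $\rho_j$;
\item every member of $V_j$ in the critical formula of a strong inference precedes the characteristic variable of that inference;
\item for $i\leq j$, the inferences with characteristic variable $a_i$ are $i$-inferences, counted as copies of $i$-inferences of $\pi$; every other member of $V_j$ is the characteristic variable of at most one inference.
\end{itemize}
Start with $\rho_k=\pi$ and $V_k=\{a_1,\dots,a_k\}$. If $\rho_j$ has no $j$-inference, change nothing. Otherwise add $S$, set one $j$-inference aside, and graft at each lowest one among the others.

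In each graft, rename all members of $V_j\setminus\{a_1,\dots,a_{j-1}\}$, using new variables for each graft. By \eqref{eqOrder} this fixes $S+C_j$, as well as $C_i$ and $H_i$ for $i<j$. Obtain $V_{j-1}$ by appending the new variables to $V_j$, graft by graft, in the order they inherit. The variable $a_j$ now belongs at most to the inference set aside, and each of its renamings belongs only to the last inference of one graft. So the three conditions persist.

There are at most $m_j\beta_j-1$ grafts, so each inference of $\pi$ has at most $m_j\beta_j^2=\beta_{j-1}$ copies. For $j=0$ the three conditions say that $\rho_0$ obeys the restrictions of $\lkp$, and we conclude as before.
\end{proof}

\subsection{The lower bounds}
We first isolate the combinatorial content of a cut-free proof of $\vdash E_{\vec m}$.

\begin{defi}
A \emph{configuration} of profile $(m_1,\dots,m_k)$ over a set $U$ is a finite set $X\subseteq U^k$ together with pairwise disjoint sets
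\[
G_{ij}(t)\subseteq U\qquad(t\in X,\ 1\leq i\leq k,\ 1\leq j\leq m_i).
\]
It is \emph{strict} if $t_i\notin G_{ij}(t)$ for all $t,i,j$. Given relations $R_i\subseteq U^i$, we say that $t$ \emph{fails at level $i$} if $(t_1,\dots,t_i)\notin R_i$ and, for some $j$,
\[
(t_1,\dots,t_{i-1},a)\in R_i\quad\text{for all }a\in G_{ij}(t).
\]
The configuration is \emph{valid} if, for every choice of $R_1,\dots,R_k$, some $t\in X$ fails at no level.
\end{defi}

\begin{lemma}\label{LemConfig}
A valid configuration of profile $\vec m$ has $|X|\geq\beta(\vec m)$. If it is also strict, then $|X|\geq\alpha(\vec m)$.
\end{lemma}

\begin{proof}
We use induction on $k$. A valid configuration is nonempty, which settles the case $k=0$.

Let $k\geq1$, and for $u\in U$ put $X_u=\{t\in X:t_1=u\}$. Dropping the first coordinate and the first level turns any $Y\subseteq X_u$ into a configuration of profile $(m_2,\dots,m_k)$, which is strict if $X$ is. Call $Y$ \emph{good} if this configuration is valid. By the induction hypothesis a good set has at least $c$ elements, where $c=\beta(m_2,\dots,m_k)$ in general and $c=\alpha(m_2,\dots,m_k)$ in the strict case. Put
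\[
W=\{u\in U: X_u\text{ is good}\},\qquad R_1=U\setminus W,
\]
and let $Y_u$ be the set of $t\in X_u$ that do not fail at level $1$ for this $R_1$.

Some $Y_u$ is good. Otherwise, for each $u$ choose relations $R_i^u\subseteq U^{i-1}$, for $2\leq i\leq k$, that make every member of $Y_u$ fail in the smaller configuration. Put $R_i=\{(u,\vec w):\vec w\in R_i^u\}$. Then every member of $X$ fails at some level, contrary to validity.

Fix $u$ with $Y_u$ good. Then $X_u$ is good as well, so $u\in W$ and $u\notin R_1$. As no $t\in Y_u$ fails at level $1$, each of the sets $G_{1j}(t)$, for $t\in Y_u$ and $j\leq m_1$, meets $W$. These sets are pairwise disjoint, so $|W|\geq m_1c$. In the strict case none of them contains $u$, so $|W|\geq 1+m_1c$. Finally $|X|\geq c\,|W|$, since the sets $X_w$ with $w\in W$ are good and pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
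For the short proof, derive each of the $s$ conjuncts of $M_{\vec m}(a_1,\dots,a_k)$ by
\[
\infer{\vdash\exists y\,P_i(a_1,\dots,a_{i-1},y)\to P_i(a_1,\dots,a_i)}{\infer{\exists y\,P_i(a_1,\dots,a_{i-1},y)\vdash P_i(a_1,\dots,a_i)}{P_i(a_1,\dots,a_i)\vdash P_i(a_1,\dots,a_i)}}
\]
and finish with $s-1$ conjunction inferences and $k$ weak inferences. This is an $\lkpp$-proof with the stated length and profile.

Now let $\rho$ be a cut-free $\lkp$-proof of $\vdash E_{\vec m}$. Let $U$ be the set of terms, and let $X$ be the set of tuples $t$ such that $M_{\vec m}(t)$ is the auxiliary formula of an inference introducing $\exists x_k$. Each formula occurrence in $\rho$ has a unique chain of descendants leading to the end-sequent. The chain determines a \emph{position} in $E_{\vec m}$, that is, an occurrence of a subformula. If the position lies within $M_{\vec m}$, the chain also determines a tuple $t\in X$.

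Let $G_{ij}(t)$ be the set of characteristic variables of those strong inferences whose critical formula has tuple $t$ and has its position in the $j$th conjunct $D_i$. By weak regularity, these sets are pairwise disjoint.

We claim that this configuration is valid. Suppose that $R_1,\dots,R_k$ make every $t\in X$ fail at some level. Assign truth values to formula occurrences in $\rho$ as follows.
\begin{itemize}
\item An atom $P_i(\vec r)$ is true if and only if $\vec r\in R_i$.
\item An occurrence of $\exists y\,P_i(t_1,\dots,t_{i-1},y)$ with tuple $t$, positioned in the $j$th conjunct $D_i$, is true if and only if $(t_1,\dots,t_{i-1},a)\in R_i$ for all $a\in G_{ij}(t)$.
\item Implications and conjunctions are evaluated from their parts, taken with the same tuple.
\item Formulae beginning with some $\exists x_l$ are false.
\end{itemize}
The value of an occurrence depends only on the formula, its position and its tuple. Call a sequent false if everything on its left is true and everything on its right is false.

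The end-sequent is false, and every inference with a false conclusion has a false premise. This is clear for structural and propositional inferences, and for those introducing $\exists x_l$ with $l<k$. For $\exists x_k$, the auxiliary formula $M_{\vec m}(t)$ is false because $t$ fails at some level. For a strong inference, the truth of the critical formula implies that of the auxiliary formula, by the definition of $G_{ij}(t)$. So some axiom is false, which is impossible. This proves the claim, and Lemma \ref{LemConfig} gives $|X|\geq\beta(\vec m)$.

If $\rho$ is an $\lk$-proof, make it regular first. A member of $G_{ij}(t)$ then occurs only above its strong inference, whereas $t_i$ occurs in $M_{\vec m}(t)$, below that inference. So the configuration is strict, and $|X|\geq\alpha(\vec m)$.
\end{proof}

\section{Properties of the Calculi}\label{SectProperties}
In this section $E_k$ and $M_k$ denote $E_{\vec m}$ and $M_{\vec m}$ for the profile $(1,\dots,1)$ with $k$ entries.

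\subsection{Proofs as sequences}
One of the two exponentials is due to the tree form of proofs. Suppose $\lk$-proofs are written as sequences of lines, each of which may be used repeatedly.

\begin{proposition}
A cut-free $\lkpp$-proof of length $n\geq1$ with $k$ characteristic variables can be turned into a cut-free $\lk$-proof with $O(n^32^k)$ lines. Every cut-free $\lk$-proof of $\vdash E_k$ has more than $2^{k-1}$ lines.
\end{proposition}

\begin{proof}
In Part (1) of the proof of Theorem \ref{ThmUpper}, all grafts made at one stage are identical, so the graft need be written only once. The number $N_j$ of axioms and logical inferences in $\rho_j$ then satisfies $N_{j-1}\leq2N_j+1$, whence $N_0=O(n2^k)$. Each premise costs $O(n^2)$ structural inferences as before.

A proof with $L$ lines unfolds into a tree of length less than $2^L$. For $\vdash E_k$ we therefore have $2^L>\sigma_k\geq2^{2^{k-1}}$.
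\end{proof}

\subsection{Skolemization}
A quantifier in a sequent is \emph{strong} or \emph{weak} according to the rule that would introduce it. Skolemization removes the strong quantifiers, outermost first, replacing $Qy\,B(y)$ by $B(f(\vec x))$ for a new symbol $f$. In \emph{structural} Skolemization, $\vec x$ lists all weakly quantified variables in whose scope $Qy$ lies. In \emph{Andrews} Skolemization \cite{Andrews}, it lists only those that occur in $Qy\,B(y)$.

A cut-free $\lk$-proof of a closed sequent yields a cut-free $\lk$-proof of its structural Skolemization that is no longer \cite{BL94}. So Theorem \ref{ThmUpper} also refutes \cite[Proposition 4.6]{AB}, according to which Skolemizing a cut-free $\lkp$-proof has non-elementary cost. The two kinds of Skolemization compare as follows; contrast \cite{BLandrews}.

\begin{proposition}\label{PropAndrews}
Let $S$ be a closed sequent with $q\geq1$ quantifiers whose Andrews Skolemization has a cut-free $\lk$-proof of length $n\geq1$. Then $S$ and its structural Skolemization have cut-free $\lk$-proofs of length $2^{2^{O(nq)}}$. For $\vdash E_k$, the Andrews Skolemization has a cut-free proof of length $3k-1$, while the structural one requires length at least $\sigma_k$.
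\end{proposition}

\begin{proof}
We follow the idea of \cite[Proposition 4.8]{AB}. Replace each formula occurrence in the given proof by the corresponding instance of a subformula of $S$, in which the variables of outer strong quantifiers are instantiated by their Skolem terms. At the auxiliary formulae and at the end-sequent, restore the erased quantifiers by steps from $B(f(\vec t))$ to $Qy\,B(y)$. This takes $O(nq)$ steps, and polynomially many exchanges.

In such a step, $Qy\,B(y)$ is determined by the term $f(\vec t)$. A Skolem term occurring in $Qy\,B(y)$ is either a subterm of a member of $\vec t$, or has the form $g(\vec r)$ with $g$ introduced before $f$ and $\vec r$ taken from $\vec t$. Order Skolem terms first by depth and then by the order of introduction of their head symbols. Every Skolem term in $Qy\,B(y)$ then precedes $f(\vec t)$.

No Skolem term in the new tree contains a bound variable. Replacing maximal Skolem terms by new free variables, one for each term, therefore gives a cut-free $\lkpp$-proof of $S$ with $O(nq)$ strong inferences. Now apply Theorem \ref{ThmUpper}.

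For the Andrews Skolemization of $\vdash E_k$, instantiate $x_i$ by $t_i=f_i(t_1,\dots,t_{i-1})$, which makes each conjunct an implication between identical atoms. For the structural one, the proof of Theorem \ref{ThmLower} applies with the strict configuration $G_{i1}(t)=\{f_i(t_1,\dots,t_k)\}$.
\end{proof}

\subsection{Quantifier shifts}
A \emph{shift} replaces a subformula $(Qx\,A)\circ B$ by $Q'x\,(A\circ B)$, or $B\circ(Qx\,A)$ by $Q'x\,(B\circ A)$. Here $\circ$ is a binary connective, $x$ does not occur in $B$, and $Q'=Q$ unless the quantifier leaves the antecedent of an implication, in which case $Q'$ is its dual. The calculus $\lkqs$ of \cite{AB} extends $\lk$ by allowing a shift in any formula of a sequent.

The argument in \cite{AB} has two parts. Theorem 3.3 there shows that cut-free $\lkqs$ is non-elementarily faster than cut-free $\lk$. Proposition 3.2 there claims that cut-free $\lkp$ simulates cut-free $\lkqs$ with doubly exponential overhead. The error is in the second part. Shifts are removed one after another, and the removal of one shift relies on the regularity of the proof above it, which earlier removals destroy.

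\begin{exm}\label{ExmError}
Start with the usual proof of $\vdash\forall x\,P(x)\to\forall y\,P(y)$ and apply two shifts to reach $\vdash\exists x\,\forall y\,(P(x)\to P(y))$. Removing the first shift as in Case V of \cite[Proposition 3.2]{AB} gives the $\lkp$-proof on the left. Removing the second as in Case VII gives the derivation on the right.
\[
\infer{\vdash\exists x\,(P(x)\to\forall y\,P(y))}{\infer{\vdash P(a)\to\forall y\,P(y)}{\infer{P(a)\vdash\forall y\,P(y)}{P(a)\vdash P(a)}}}
\qquad\qquad
\infer{\vdash\exists x\,\forall y\,(P(x)\to P(y))}{\infer{\vdash\forall y\,(P(a)\to P(y))}{\infer{\vdash P(a)\to P(a)}{P(a)\vdash P(a)}}}
\]
On the right, $a$ occurs in its own critical formula, so the side-variable condition fails.
\end{exm}

Theorem \ref{ThmCore} below shows that no elementary simulation exists, even by $\lkpp$. In the opposite direction, $\lkqs$ contains $\lk$ and so simulates cut-free $\lkpp$ with doubly exponential overhead. This cannot be improved.

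\begin{proposition}
For each $k\geq1$ there is a sequent with a cut-free $\lkp$-proof of length $4k+1$, all of whose cut-free $\lkqs$-proofs have length at least $\sigma_k$.
\end{proposition}

\begin{proof}
Take $\vdash\exists x_1\cdots\exists x_k\,\big(M_k\wedge(N(x_k)\to N(x_k))\big)$, where $N$ is a new predicate symbol. The short proof of $\vdash E_k$ needs two more inferences. In a cut-free $\lkqs$-proof, the conclusion of a lowest shift would consist of instances of subformulae of this sentence. But the only quantifier in such an instance that is directly followed by a connective is $\exists x_k$, and $x_k$ occurs on both sides of that connective. So there are no shifts, and the proof is an $\lk$-proof. The argument for Theorem \ref{ThmLower} applies to it, with any interpretation of $N$.
\end{proof}

\section{Non-Elementary Speed-Up}\label{SectCore}
Example \ref{ExmError} suggests a remedy. A shift enlarges the critical formula by material that has no bearing on the choice of the characteristic variable, and the global conditions should ignore this material. Irrelevant dependencies are discarded in a similar spirit by the $\delta^*$-rule of Baaz and Ferm\"uller \cite{BF} and by the atomic Skolemization of Baaz and Loli\'c \cite{BLeff}.

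A \emph{context} $\lambda[\cdot]$ is a formula with one hole, which we require to lie outside the scope of all quantifiers. The hole is \emph{positive} if it lies in an even number of antecedents of implications, and \emph{negative} otherwise.

\begin{defi}[$\lkc$]
The formula $Qx\,A(x)$ is a \emph{core} of $Q'x\,B(x)$ if there is a context $\lambda$, not containing $x$, such that $B(x)$ arises from $\lambda[A(x)]$ by zero or more shifts, and $Q'=Q$ exactly when the hole is positive.

A derivation is an \emph{$\lkc$-proof} if it satisfies substitutability and one can assign a formula $K_a$ to each characteristic variable $a$ so that:
\begin{itemize}
\item $K_a$ is a core of the critical formula of every strong inference with characteristic variable $a$;
\item the relation `$b$ occurs in $K_a$' is acyclic.
\end{itemize}
\end{defi}

Every quantified formula is a core of itself, so $\lkc$ extends $\lkpp$. Both derivations in Example \ref{ExmError} are $\lkc$-proofs, with $K_a=\forall y\,P(y)$.

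\begin{proposition}
Every $\lkc$-provable sequent is valid.
\end{proposition}

\begin{proof}
Fix a structure and values for the variables that are not characteristic. By acyclicity, we can choose values for the characteristic variables one after another so that, if $K_a=Qx\,A(x)$, then $A(a)$ and $K_a$ have the same truth value.

If $K_a$ is a core of $Q'x\,B(x)$ by way of $\lambda$, then $B(a)$ is equivalent to $\lambda[A(a)]$, and $Q'x\,B(x)$ is equivalent to $\lambda[K_a]$. So the auxiliary and critical formulae of every strong inference have the same truth value. Hence every inference preserves truth under this assignment, and the end-sequent is true. By substitutability, its truth does not depend on the values we chose.
\end{proof}

\begin{theorem}\label{ThmCore}
Let $L$ be $\lkc$ or $\lkqs$. No elementary function bounds the length of the shortest cut-free $\lkpp$-proof of a sequent in terms of the length of its shortest cut-free $L$-proof.
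\end{theorem}

The hard sequents are built as in \cite[Theorem 3.3]{AB}, by putting implications $A\to A$ into an unfavourable prenex form, a device that goes back to \cite{BL94}. What is new is the separation from $\lkpp$, which comes from Theorem \ref{ThmUpper}.

Let $\Gamma$ consist of universal sentences and $\Delta$ of existential ones. A \emph{Herbrand sequent} of $\Gamma\vdash\Delta$ is a propositional tautology $\Gamma'\vdash\Delta'$ in which $\Gamma'$ and $\Delta'$ consist of instances of the matrices of members of $\Gamma$ and $\Delta$, respectively. We use the following result.

\begin{theorem}[Statman \cite{Statman}, Orevkov \cite{Orevkov}; see also \cite{BL94}]\label{ThmStatman}
There are sequents $\Gamma_n\vdash\Delta_n$ of this form that have $\lk$-proofs, with cuts, whose number of symbols is bounded by an elementary function of $n$, while the least number of formulae in a Herbrand sequent has no such bound.
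\end{theorem}

For formulae $B$ and $B'$ that differ only in their terms, we define a prenex formula $\pre{B}{B'}$ by recursion on the number of quantifiers. If there are none, it is $B\to B'$. Otherwise display the leftmost quantifier, writing $B=\lambda[Qx\,C(x)]$ and $B'=\lambda'[Qx\,C'(x)]$. If $Q=\exists$ and the hole is positive, or $Q=\forall$ and the hole is negative, put
\begin{equation}\label{eqCaseE}
\pre{B}{B'}=\forall u\,\exists v\,\pre{\lambda[C(u)]}{\lambda'[C'(v)]}.
\end{equation}
In the remaining cases put
\begin{equation}\label{eqCaseU}
\pre{B}{B'}=\forall u\,\exists v\,\pre{\lambda[C(v)]}{\lambda'[C'(u)]}.
\end{equation}
By induction, $\pre{B}{B'}$ arises from $B\to B'$ by shifts. Call the universal closure of a formula $\pre{B}{B}$ a \emph{shifted identity}.

\begin{lemma}\label{LemUseless}
Let $\Gamma\vdash\Delta$ be as above, and let $\Theta$ consist of shifted identities. If $\Theta,\Gamma\vdash\Delta$ has a cut-free $\lk$-proof of length $\ell$, then $\Gamma\vdash\Delta$ has a Herbrand sequent with at most $2\ell+2$ formulae.
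\end{lemma}

\begin{proof}
Make the proof regular. Let $\Pi\vdash\Lambda$ consist of the quantifier-free auxiliary formulae of quantifier inferences and the quantifier-free formulae of the end-sequent, each on its own side. There are at most $2\ell+2$ of them.

This sequent is a tautology. If a valuation falsified it, we could count formulae with quantifiers as true on the left and false on the right. As all formulae are prenex, we would then find a branch of false sequents from the root to an axiom.

Every strong inference introduces a quantifier $\exists v$ from a member of $\Theta$. Let $a$ be its characteristic variable, and let $t$ be the term used below it for the preceding $\forall u$. We may ignore vacuous pairs $u,v$, so $t$ occurs in the critical formula. By regularity, the characteristic variables in $t$ belong to lower inferences. Working upwards from the root, we can therefore define a substitution $\theta$ with $a\theta=t\theta$ for all these pairs.

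The matrix of $\pre{B}{B}$ takes the form $F\to F$ when each $v$ is identified with the preceding $u$. So $\theta$ turns every member of $\Pi$ that comes from $\Theta$ into a tautology. Deleting these from $\Pi\theta\vdash\Lambda\theta$ leaves a Herbrand sequent of $\Gamma\vdash\Delta$.
\end{proof}

\begin{lemma}\label{LemShort}
Let $\Gamma\vdash\Delta$ be as above, with an $\lk$-proof $\pi$ of $N$ symbols. There is a list $\Theta$ of shifted identities such that $\Theta,\Gamma\vdash\Delta$ has cut-free proofs in $\lkc$ and in $\lkqs$ whose lengths are bounded by a fixed elementary function of $N$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is regular. As in Henkin's construction (compare \cite{Komara}), extend the language in stages so that each formula $K=Qx\,C(x)$ has its own new free variable $a_K$, introduced at a later stage than all variables of $K$. Define a quantifier-free formula $A^h$ by leaving atoms unchanged, commuting with connectives, and putting $K^h=C(a_K)^h$.

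Working upwards from the root of $\pi$, replace the characteristic variable of each strong inference by $a_K$, where $K$ is its current critical formula. By regularity, later replacements do not alter $K$. In the resulting derivation $\pi'$, the auxiliary and critical formulae of each strong inference have the same $h$-translation.

To a weak inference of $\pi'$ from $C(t)$ to $K=Qx\,C(x)$ associate the formula
\begin{equation}\label{eqCrit}
C(t)^h\to K^h\quad\text{if }Q=\exists,\qquad K^h\to C(t)^h\quad\text{if }Q=\forall.
\end{equation}
Let $\Xi$ list these formulae. By induction on $\pi'$, any valuation satisfying $\Xi$ satisfies the translation of every sequent of $\pi'$. So $\Xi,\Gamma^h\vdash\Delta^h$ is a tautology. It has $O(N^2)$ symbols, and hence a cut-free propositional proof of length elementary in $N$.

Let $\Theta$ list the universal closures of $\pre{K}{K}$, where $K$ ranges over the critical formulae of weak inferences of $\pi'$ and the cut formulae of $\pi$.

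\medskip\noindent\textsc{The proof in $\lkc$.}
We extend the propositional proof. With the notation of \eqref{eqCaseE} and \eqref{eqCaseU}, put $K=Qx\,C(x)$ and $K'=Qx\,C'(x)$, and let $t$ be any term.

In case \eqref{eqCaseE}, $K'$ is a core of $\exists v\,\pre{\lambda[C(t)]}{\lambda'[C'(v)]}$, by way of the context $\lambda[C(t)]\to\lambda'[\cdot]$. In case \eqref{eqCaseU}, $K$ is a core of $\exists v\,\pre{\lambda[C(v)]}{\lambda'[C'(t)]}$, by way of $\lambda[\cdot]\to\lambda'[C'(t)]$. So, on the left of a sequent, we can infer $\pre{B}{B'}$ from
\begin{equation}\label{eqStep}
\pre{\lambda[C(t)]}{\lambda'[C'(a_{K'})]}\qquad\text{or}\qquad\pre{\lambda[C(a_K)]}{\lambda'[C'(t)]},
\end{equation}
respectively. This takes one strong inference, whose characteristic variable is the Henkin variable of a core, and one weak inference.

Take $t=a_K$ in the first case and $t=a_{K'}$ in the second. Since $\lambda[C(a_K)]^h=B^h$, and likewise for $B'$, induction shows that $\pre{B}{B'}$ can be inferred from $B^h\to (B')^h$ by such steps. In particular, from \eqref{eqCrit} we can infer $\pre{C(t)}{C(a_K)}$ if $Q=\exists$, and $\pre{C(a_K)}{C(t)}$ if $Q=\forall$. One more use of \eqref{eqStep}, with empty contexts, gives $\pre{K}{K}$.

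Weak inferences now give the universal closures of these formulae. They also give $\Gamma$ and $\Delta$ from $\Gamma^h$ and $\Delta^h$, which consist of instances of their matrices. With structural inferences we reach $\Theta,\Gamma\vdash\Delta$, having added polynomially many inferences in all. The end-sequent is closed, and the assignment of the core $K$ to the variable $a_K$ is acyclic by construction. So this is a cut-free $\lkc$-proof.

\medskip\noindent\textsc{The proof in $\lkqs$.}
Add $\Theta$ to every antecedent of $\pi$. Replace each cut on a formula $A$ by an inference introducing $A\to A$ on the left. Immediately afterwards, shift this formula to $\pre{A}{A}$, infer its universal closure, and contract with the copy in $\Theta$. As $\Theta$ is closed, the strong inferences of $\pi$ remain permitted. The length is polynomial in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCore}]
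Apply Lemma \ref{LemShort} to the proofs in Theorem \ref{ThmStatman}. We obtain sequents $\Theta_n,\Gamma_n\vdash\Delta_n$ with cut-free $L$-proofs of length elementary in $n$. If the theorem failed, they would have cut-free $\lkpp$-proofs of elementary length. By Corollary \ref{CorMain} they would have cut-free $\lk$-proofs of elementary length. Lemma \ref{LemUseless} would then contradict Theorem \ref{ThmStatman}.
\end{proof}

\section{Concluding Remarks}
The factors $\alpha$ and $\beta$ are exact for every profile. In terms of length alone, Corollary \ref{CorMain} leaves the coefficient of $n$ in the top exponent between $1/4$ and $1$. We have not determined it, and we expect it to depend on the precise format of the rules. Nor have we determined the height of the tower of exponentials that describes the speed-up of $\lkc$.

For the $\varepsilon$-calculus, a non-elementary speed-up over cut-free $\lkpp$ is shown in \cite{BLeps}. That argument uses sequents without strong quantifiers and does not depend on the claim refuted here.

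Non-elementary speed-ups have also been reported for liberalized $\delta$-rules in free-variable tableaux \cite{BF}. We have not examined those calculi. In view of Proposition \ref{PropAndrews}, it seems worthwhile to revisit the rules that merely restrict the arguments of a Skolem term to the variables of the quantified formula.

\end{document}
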